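\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\CS}{\textsc{Closed Set}}

\title{Interim Envy-Free Lotteries:\\ The Complexity of Existence and the Price in Nash Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lottery over allocations of indivisible goods is \emph{interim envy-free} (iEF) if every agent,
after seeing her own bundle and nothing else, values it at least as much as she expects to value
the bundle of any other agent. Caragiannis, Kanellopoulos and Kyropoulou studied this notion for
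additive valuations, mainly in matching instances, where each of the $n$ agents receives one good.
They placed the price of iEF for average Nash welfare between $\Omega(\sqrt n)$ and $O(n)$, and left
open both this gap and the computation of an iEF lottery of maximum average Nash welfare. We
determine the complexity of iEF and resolve both questions. \emph{Deciding whether an iEF lottery
exists is EXP-complete, already for three additive agents}, so no polynomial-time algorithm exists,
unconditionally. With an unbounded number of agents, EXP-completeness persists for polynomially
bounded values. In matching instances the problem is NP-complete, even for values in $\{0,1,2\}$.
Unless $\mathrm P=\mathrm{NP}$, this rules out efficient welfare maximization, and it contradicts
the polynomial-time algorithm that Caragiannis et al.\ report for matching instances. Finally, the
price of iEF for average Nash welfare is $\Theta(n)$.
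\end{abstract}

\section{Introduction}

Indivisible goods often cannot be divided without envy, and lotteries are a classical way around
this obstacle~\cite{HZ79,BM01}. How fair a lottery looks depends on when the agents judge it.
Before the draw, envy-freeness asks very little: it suffices to hand all goods to a uniformly random
agent. After the whole outcome is published, it asks as much as it did without randomization.
Between these two moments lies a third, at which each agent knows her own bundle and the rules of
the lottery, but not the bundles of the others.

Caragiannis, Kanellopoulos and Kyropoulou~\cite{CKK25} studied envy-freeness at this moment, under
the name \emph{interim envy-freeness} (iEF). Suppose that agent~1 values three goods $a,b,c$ at
$1,2,0$, while agents~2 and~3 value them at $0,1,1$. No allocation is envy-free. Now give $a$ to
agent~1 and toss a coin to distribute $b$ and $c$. Agent~1 expects each of the other bundles to be
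worth $1$, so this lottery is iEF. Caragiannis et al.\ related iEF to other fairness notions and
bounded the welfare that it can cost. For matching instances, they report a polynomial-time
algorithm that finds an iEF lottery and optimizes several welfare objectives. Two of their open
problems concern the average Nash welfare, which is the geometric mean of the agents'
values~\cite[Section~7 of the arXiv version]{CKK25}. Their bounds on its price are
$\Omega(\sqrt n)$ and $O(n)$, and they leave open how to compute an iEF lottery that maximizes it.
Outside matching instances, we know of no lower bound on the complexity of iEF beyond the NP-hardness
that it inherits from envy-freeness for two agents.

What sets iEF apart is that its constraints tie allocations to one another. If an agent is envious
in one outcome, the lottery needs a second outcome that she cannot tell from the first and in which
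the comparison is reversed. Someone else may be envious in the second outcome, which calls for a
third, and so on. We show that these chains of compensation can be exponentially long, and that
three additive valuations suffice to make them branch like the computation of an alternating Turing
machine.

\paragraph{Our contributions.} Table~\ref{tab:overview} compares the results with earlier work.
\begin{itemize}
\item In matching instances, existence of an iEF lottery is NP-complete, even for values in
$\{0,1,2\}$ (Section~\ref{sec:np}). Hence it is NP-hard to compute an iEF lottery of maximum average
Nash welfare, or indeed any iEF lottery. Unless $\mathrm P=\mathrm{NP}$, this is incompatible with
the algorithm reported in~\cite{CKK25}. We discuss the conflict after the proof.
\item The price of iEF for average Nash welfare is $\Theta(n)$ (Section~\ref{sec:price}). In our
instances, $O(n/\log n)$ agents reduce the expected welfare from a constant to $O(1/n)$.
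\item For general additive instances, existence is EXP-complete, even if all values are
polynomially bounded (Section~\ref{sec:strong}).
\item Our main result is that existence is EXP-complete for every fixed number $n\ge3$ of agents
(Section~\ref{sec:three}). With two agents it is NP-complete. The construction also gives
three-agent instances with $m$ goods that have iEF lotteries, all of support size $2^{\Omega(m)}$.
\end{itemize}

\begin{table}[t]
\centering\small
\caption{Interim envy-freeness for additive valuations. The first three rows concern the existence
of an iEF lottery.}
\label{tab:overview}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
case & earlier work & this paper & \\
\midrule
matching instances & reported to be in P~\cite{CKK25} & NP-complete & Thm.~\ref{thm:np}\\
polynomially bounded values & NP-hard & EXP-complete & Thm.~\ref{thm:strong}\\
fixed $n\ge3$ & NP-hard & EXP-complete & Thm.~\ref{thm:three}\\
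price for average Nash welfare & $\Omega(\sqrt n)$ and $O(n)$~\cite{CKK25} & $\Theta(n)$ & Thm.~\ref{thm:price}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

Best-of-both-worlds fairness combines an exact ex-ante guarantee with a relaxed ex-post
one~\cite{AFSV24,BEF22}. There, the ex-post requirement restricts each outcome separately, and only
polynomially many constraints couple the outcomes. A lottery of polynomial support therefore exists
whenever any lottery does. In contrast, iEF has constraints for every bundle that an agent may see,
much as a correlated equilibrium has constraints for every recommendation~\cite{Aum74}.

Existence problems for additive valuations usually lie low in the polynomial hierarchy.
Envy-freeness is NP-complete~\cite{LMMS04}, envy-freeness with Pareto optimality is
$\Sigma_2^p$-complete~\cite{KBKZ09}, and the existence of maximin share allocations is
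$\Delta_2^p$-complete~\cite{GS26}. Envy-free and Pareto-optimal lotteries are studied
in~\cite{CHR24}. We are not aware of an earlier EXP-complete existence problem in this model. The
NP-hardness entries in Table~\ref{tab:overview} are the folklore reductions from \textsc{Partition}
and \textsc{3-Partition}: for identical valuations, an iEF lottery exists iff the goods can be split
into bundles of equal value.

In matching instances, iEF constrains the joint law of each pair of agents, and deciding whether
pairwise laws extend to a global one is a known source of NP-hardness~\cite{Pit91}. The closest
result is by Li, He and Li~\cite{LHL26}. They prove that it is NP-complete to decide whether a given
assignment matrix has a decomposition in which all envy probabilities are at most $\frac12$.
Theorem~\ref{thm:np} uses their technique of encoding a 3-colouring with one block of agents per
vertex and permuting the colours at random to meet the pairwise bounds exactly. In our setting no
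matrix is prescribed, so the valuations have to enforce the block structure as well.

Our EXP-hardness proofs follow a standard route. Linear programs can express Horn
formulas~\cite{DLR79}, and succinct descriptions raise complexity by an exponential~\cite{PY86}. The
work consists in obtaining such a description from additive valuations alone.

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents and a set $M$ of $m$ goods. Agent $i$ has a rational value $v_i(x)\ge0$ for each
good $x$, given in binary, and $v_i(S)=\sum_{x\in S}v_i(x)$. An \emph{allocation}
$A=(A_1,\dots,A_n)$ is an ordered partition of $M$, and $i$ \emph{envies} $j$ in $A$ if
$v_i(A_i)<v_i(A_j)$. In a \emph{matching instance}, $m=n$ and only allocations with one good per
agent are allowed. A \emph{lottery} $\pi$ is a probability distribution over allocations. We call an
allocation \emph{live} if it has positive probability.

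\begin{definition}[\cite{CKK25}]
A lottery $\pi$ is \emph{interim envy-free} (iEF) if $v_i(S)\ge\E[v_i(A_j)\mid A_i=S]$ for all agents
$i,j$ and all bundles $S$ with $\Pr[A_i=S]>0$.
\end{definition}
Equivalently,
\begin{equation}\label{eq:ief}
\sum_{A:\,A_i=S}\pi(A)\,\big(v_i(A_i)-v_i(A_j)\big)\ \ge\ 0
\qquad\text{for all $i,j$ and all $S\subseteq M$.}
\end{equation}
Multiplying a valuation by a positive constant does not affect these constraints.

\paragraph{Welfare and its price.} The \emph{average Nash welfare} of an allocation is
$\NW(A)=\big(\prod_iv_i(A_i)\big)^{1/n}$. The \emph{price of iEF} for this objective is the supremum
of
\[
\frac{\max_A\NW(A)}{\max_{\pi\text{ iEF}}\ \E_{A\sim\pi}[\NW(A)]}
\]
over the $n$-agent matching instances that satisfy $v_i(M)=1$ for all $i$ and have an iEF lottery.

\paragraph{Complexity.} EXP is the class of problems decidable in time $2^{\mathrm{poly}}$. It
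strictly contains P by the time hierarchy theorem. All our reductions are polynomial-time many-one
reductions.

\section{Structural Results}\label{sec:structure}

We use two elementary consequences of~\eqref{eq:ief}. The first restricts which allocations can be
live, and the second produces new live allocations from old ones.

\begin{lemma}[Proportionality \cite{CKK25}]\label{lem:prop}
In an iEF lottery, every live allocation satisfies $v_i(A_i)\ge v_i(M)/n$ for all $i$.
\end{lemma}
\begin{proof}
Every allocation has $\sum_jv_i(A_j)=v_i(M)$. Sum the inequalities
$v_i(S)\ge\E[v_i(A_j)\mid A_i=S]$ over all $j$, including $j=i$.
\end{proof}

\begin{lemma}[Compensation]\label{lem:comp}
If $i$ envies $j$ in a live allocation $A$ of an iEF lottery, then some live allocation $A'$ has
$A'_i=A_i$ and $v_i(A'_j)<v_i(A'_i)$.
\end{lemma}
\begin{proof}
For $S=A_i$, the sum in~\eqref{eq:ief} has a negative term, so it also has a positive one.
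\end{proof}

The upper bounds in all our completeness results come from the same system.

\begin{proposition}\label{prop:upper}
Deciding whether an iEF lottery exists is in EXP. It is in NP for matching instances, and it is
NP-complete for two agents.
\end{proposition}
\begin{proof}
Together with $\pi\ge0$ and $\sum_A\pi(A)=1$, the constraints~\eqref{eq:ief} form a linear program
with $n^m$ variables and at most $n^22^m$ further inequalities. It can be solved in exponential
time. In a matching instance, at most $n^3$ of these inequalities are non-trivial. A basic feasible
solution then has at most $n^3+1$ live allocations, with probabilities of polynomial bit length, and
it serves as a certificate. For two agents, proportionality is the same as envy-freeness. By
Lemma~\ref{lem:prop}, an iEF lottery exists iff an envy-free allocation does, and for identical
valuations this is \textsc{Partition}~\cite{Kar72}.
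\end{proof}

\section{Matching Instances}\label{sec:matching}

In both constructions of this section, every agent has $v_i(M)>0$. By Lemma~\ref{lem:prop}, she then
receives a good of positive value in every live allocation of an iEF lottery.

\subsection{Existence Is NP-Complete}\label{sec:np}

\begin{theorem}\label{thm:np}
Deciding whether a matching instance has an iEF lottery is NP-complete, even if all values lie in
$\{0,1,2\}$.
\end{theorem}
\begin{proof}
Membership is part of Proposition~\ref{prop:upper}. We reduce from
3-\textsc{Colouring}~\cite{GJS76}.

\emph{Construction.} Take a graph with vertices $1,\dots,r$. The \emph{block} of vertex $u$ has five
agents $a_u^1,a_u^2,a_u^3,b_u^1,b_u^2$ and five goods $x_u^1,x_u^2,x_u^3,h_u,d_u$. Agents $b_u^1$ and
$b_u^2$ value each of $x_u^1,x_u^2,x_u^3,d_u$ at $1$. For $c\in\{1,2,3\}$, agent $a_u^c$ values
\[
x_u^c\text{ at }2,\quad h_u\text{ at }1,\qquad\text{and, for every neighbour $t<u$,}\quad
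x_t^c\text{ at }1,\quad h_t\text{ at }2 .
\]
All other values are $0$.

\emph{An iEF lottery yields a colouring.} For every $u$, the $5u$ agents of the first $u$ blocks have
positive value only for the $5u$ goods of these blocks, so in a live allocation they receive exactly
these goods. Hence every agent receives a good of her own block. In particular, $a_u^c$ receives
$x_u^c$ or $h_u$, and $h_u$ goes to some $a_u^c$. We call this $c$ the colour of $u$.

Suppose that two neighbours $t<u$ have the same colour $c$ in a live allocation. Then $a_u^c$ holds
$h_u$, which is worth $1$ to her, and envies $a_t^c$, who holds $h_t$. But in every live allocation
$a_t^c$ holds $x_t^c$ or $h_t$, and both are worth at least $1$ to $a_u^c$. This contradicts
Lemma~\ref{lem:comp}. So every live allocation defines a proper colouring.

\emph{A colouring yields an iEF lottery.} Apply a uniformly random permutation of the three colours
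to a proper colouring, and call the result $\chi$. In block $u$, give $h_u$ to $a_u^{\chi(u)}$, and
give $x_u^c$ to $a_u^c$ for both $c\ne\chi(u)$. Distribute $x_u^{\chi(u)}$ and $d_u$ between $b_u^1$
and $b_u^2$ by an independent fair coin.

Every agent holds one of her most valuable goods, except for the holders of the goods $h_u$. So
condition on $a_u^c$ holding $h_u$, that is, on $\chi(u)=c$. We show that she expects every other
agent's good to be worth at most $1$. In her own block, each of $b_u^1,b_u^2$ holds $x_u^c$ with
probability $\frac12$ and $d_u$ otherwise, which gives expectation $1$. The other two agents hold
goods of value $0$. For a neighbour $t<u$, the colour $\chi(t)$ is uniform on the two colours other
than $c$. Thus $a_t^c$ holds $x_t^c$, of value $1$. For $c'\ne c$, agent $a_t^{c'}$ holds $h_t$ with
probability $\frac12$ and $x_t^{c'}$ otherwise, which gives expectation $1$. The goods of $b_t^1$ and
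$b_t^2$, and all goods of the remaining blocks, have value $0$.
\end{proof}

An explicitly listed lottery can be checked against~\eqref{eq:ief} in polynomial time. This answers
the computational question of~\cite{CKK25} about Nash welfare.

\begin{corollary}\label{cor:nash}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm outputs an iEF lottery for every matching
instance that has one. In particular, none outputs an iEF lottery of maximum expected average Nash
welfare.
\end{corollary}

\paragraph{Relation to the algorithm of Caragiannis et al.} Corollary~\ref{cor:nash} and the
polynomial-time algorithm reported in~\cite{CKK25} can both be correct only if
$\mathrm P=\mathrm{NP}$. That algorithm relies on a subroutine that optimizes, over perfect matchings,
a sum of weights attached to \emph{pairs} of edges. For unrestricted weights this is the quadratic
assignment problem, which is NP-hard~\cite{SG76}, and we believe that the discrepancy originates in
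this step. The proof of Theorem~\ref{thm:np} does not depend on this diagnosis.

\subsection{The Price in Nash Welfare}\label{sec:price}

\begin{theorem}\label{thm:price}
The price of iEF for average Nash welfare is $\Theta(n)$.
\end{theorem}

\paragraph{Proof overview.} If $O(n/\log n)$ agents have value $\Theta(1/n)$, the geometric mean drops
by only a constant factor. We use that many \emph{guards}. Each guard watches a column of
$\Theta(\log n)$ agents, and her iEF constraints make it unlikely that they receive their favourite
goods. If she spread her value evenly over the column, all of its agents could be served together
with probability $\Theta(\log n/n)$, and the argument would lose a logarithm. She therefore puts
weight about $1/j^2$ on the $j$th good.

\begin{proof}
The upper bound $n$ is from~\cite{CKK25}: every allocation has $\NW(A)\le1$, and every live
allocation of an iEF lottery has $\NW(A)\ge1/n$ by Lemma~\ref{lem:prop}.

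\emph{Construction.} Let $n\ge24$. Let $L\ge2$ be the largest integer with $2^{L+1}(L+1)\le n$, and let
$k\ge2^{L+1}$ be the largest even integer with $k(L+1)\le n$. Put $n_0=k(L+1)$ and $K=kL/2$. Then
\begin{equation}\label{eq:K}
K\ge n_0/3,\qquad K\ge2^{L+1},\qquad K+1\le n<2^{L+2}(L+2)\le4^{L+1}.
\end{equation}
We first build an instance with $n_0$ agents $a_{b,j}$ and goods $x_{b,j}$, where $1\le b\le k$ and
$0\le j\le L$. The agents $a_{b,0}$ are the guards. Agents and goods with $j\ge1$ are
\emph{ordinary}, and their \emph{parity} is that of $b$. There are $K$ ordinary goods of each parity.
An ordinary agent $a_{b,j}$ values $x_{b,j}$ at $\frac12$ and every ordinary good of the opposite
parity at $\frac1{2K}$. With $\gamma=\frac1{K+1}$, the guard $a_{b,0}$ values $x_{b,0}$ at $\gamma$ and
$x_{b,j}$ at $\gamma Kc_j$ for $j\ge1$, where $c_j=\frac1{j(j+1)}$ for $j<L$ and $c_L=\frac1L$. All
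other values are $0$. Since $\sum_jc_j=1$, each valuation sums to $1$. Giving $x_{b,j}$ to $a_{b,j}$
for all $b,j$ yields welfare $(2^{-L}\gamma)^{1/(L+1)}\ge\frac18$, by~\eqref{eq:K}.

\emph{An iEF lottery exists.} Give $x_{b,0}$ to $a_{b,0}$. Independently for the two parities, match
the ordinary agents uniformly at random to the ordinary goods of the opposite parity. An ordinary
agent receives value $\frac1{2K}$. Given her good, she expects the good of any other ordinary agent
to be worth exactly $\frac1{2K}$, and a guard's good is worth $0$ to her. A guard receives value
$\gamma$ and expects any other agent's good to be worth at most $\gamma K/K=\gamma$.

\emph{Every iEF lottery has low welfare.} Only $a_{b,0}$ has positive value for $x_{b,0}$, so she
always receives it. Her constraint toward $a_{b,j}$ therefore gives, for $j\ge1$,
\[
\Pr[a_{b,j}\text{ receives }x_{b,j}]\ \le\ \frac1{Kc_j}\ \le\ \frac{j(j+1)}K .
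\]
Let $Y_b$ be the geometric mean of the values received by $a_{b,0},\dots,a_{b,L}$. If $j\ge1$ is the
least index such that $a_{b,j}$ receives $x_{b,j}$, then $j$ of these values are at most $1/K$, so
$Y_b\le K^{-j/(L+1)}\le2^{-j}$. If there is no such index, then $Y_b\le1/K$. Hence
\[
\E[Y_b]\ \le\ \frac1K\Big(1+\sum_{j\ge1}j(j+1)2^{-j}\Big)=\frac9K .
\]
The welfare is the geometric mean of $Y_1,\dots,Y_k$, which is at most their arithmetic mean. Its
expectation is thus at most $9/K\le27/n_0$.

\emph{Padding.} Add $n-n_0=O(\log n)$ agents, each with a new good that is worth $1$ to her and $0$ to
everyone else. These agents value nothing else, so they always receive their own goods. The optimum
remains at least $\frac18$. By Jensen's inequality, every iEF lottery has expected welfare at most
$(27/n_0)^{n_0/n}=O(1/n)$.
\end{proof}

\section{General Instances: Two Hardness Theorems}\label{sec:general}

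When bundles may contain many goods, an agent's bundle can encode a long string. Both theorems of
this section exploit this to simulate the same problem, which Section~\ref{sec:closed} defines. The
simulation in Section~\ref{sec:strong} has many agents at its disposal, while the one in
Section~\ref{sec:three} uses only three.

\subsection{Closed Sets}\label{sec:closed}

Let $\Gamma$ be a Boolean circuit whose input is a triple $(z_0,z_1,z_2)$ of $k$-bit strings, with
$k\ge2$. We call the accepted triples \emph{rules}. A set $X\subseteq\{0,1\}^k$ is \emph{closed} if
for every $z_0\in X$ there is a rule $(z_0,z_1,z_2)$ with $z_1,z_2\in X$. The problem \CS{} asks,
given $\Gamma$, whether there is a non-empty closed set. Its hardness is a routine consequence of
alternation.

\begin{lemma}\label{lem:closed}
\CS{} is EXP-hard.
\end{lemma}
\begin{proof}
Every language in EXP is decided by an alternating Turing machine in polynomial space~\cite{CKS81}.
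We may assume that each non-halting configuration $c$ has two successors $c',c''$, and that
configurations contain a step counter that increases in every step, with rejection at its maximum
value. Let $c_0$ be the initial configuration. The rules are $(c,c',c'')$ for universal $c$, both
$(c,c',c')$ and $(c,c'',c'')$ for existential $c$, and $(c,c_0,c_0)$ for accepting halting $c$. A
circuit for these rules can be built in polynomial time.

Call a configuration \emph{winning} if the machine accepts from it. If $c_0$ is winning, the winning
configurations form a closed set. Conversely, let $X$ be non-empty and closed. By downward induction
on the counter, every element of $X$ is winning. An element of $X$ with the largest counter must be
accepting and halting, so $c_0\in X$.
\end{proof}

\begin{lemma}\label{lem:stationary}
If there is a non-empty closed set, then there is a random rule $(z_0,z_1,z_2)$ such that
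\begin{equation}\label{eq:balance}
\Pr[z_1=z]+\Pr[z_2=z]=2\Pr[z_0=z]\qquad\text{for all }z\in\{0,1\}^k .
\end{equation}
\end{lemma}
\begin{proof}
For each $z_0$ in the closed set, fix one rule $(z_0,z_1,z_2)$ inside the set. Consider the Markov
chain that moves from $z_0$ to $z_1$ or $z_2$, with probability $\frac12$ each. Draw $z_0$ from a
stationary distribution and take its rule.
\end{proof}

\subsection{Many Agents and Small Values}\label{sec:strong}

\begin{theorem}\label{thm:strong}
Deciding whether an iEF lottery exists is EXP-complete, even if all values are integers given in
unary.
\end{theorem}
\begin{proof}
We reduce from \CS.

\emph{Construction.} Build a CNF formula $\Phi$ whose variables are the bits of four strings
$z_0,z_1,z_2,z$, three \emph{selectors} $\sigma_0,\sigma_1,\sigma_2$, and auxiliary gate variables. It
states that $(z_0,z_1,z_2)$ is a rule, that exactly one selector $\sigma_s$ is true, and that $z=z_s$.
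Add the clause $x\vee\neg x$ for every variable $x$.

There is an agent for every literal and for every clause, and there are two \emph{observers}. The
first observer \emph{watches} the bits of $z_0,z_1,z_2$ and \emph{tests} all three selectors. The
second watches the bits of $z$ and tests $\sigma_0$. Every variable has a good called its \emph{key}.
Every literal $\ell$ has a \emph{ticket} $t_{\ell,\alpha}$ for each clause or observer $\alpha$. Let $D$
be the number of tickets per literal. Each of these agents has a \emph{threshold} $\theta$ and the
following values.
\begin{itemize}
\item A literal agent has $\theta=D$. She values the key of her variable at $D$ and each ticket of her
literal at $1$.
\item A clause agent $\alpha$ has $\theta=1$. She values $t_{\ell,\alpha}$ at $1$ for each literal
$\ell$ in her clause.
\item For an observer $\alpha$, the threshold $\theta$ is the number of variables she watches. She
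values $t_{\ell,\alpha}$ at $1$ for both literals $\ell$ of each watched variable, and the key of each
tested variable at $\theta+1$.
\end{itemize}
Let $n_0$ be the number of agents so far and $\theta^*$ the largest threshold. Add $n_0\theta^*$
\emph{dummies}, each with a new good that she values at $1$. Every non-dummy agent values each of
these goods at her own threshold. All other values are $0$.

\emph{An iEF lottery yields a closed set.} Consider a live allocation. By Lemma~\ref{lem:prop}, every
dummy holds her own good, and an agent with threshold $\theta$ receives value at least
$\theta\theta^*/(\theta^*+1)>\theta-1$, hence at least $\theta$. Call a literal \emph{true} if its agent
holds the key of its variable. The agent of any other literal must hold all tickets of that literal.
Every clause agent holds a ticket that she values, so every clause contains a true literal. Because
of the clauses $x\vee\neg x$, each variable has exactly one true literal. Thus the allocation defines
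a satisfying assignment of $\Phi$, and no observer holds a key. To reach her threshold, observer
$\alpha$ must hold $t_{\ell,\alpha}$ for the true literal $\ell$ of each watched variable, and she
cannot hold it for the false one. So her bundle has value exactly $\theta$ and determines the
variables she watches.

An observer envies the agent who holds the key of a tested variable. By Lemma~\ref{lem:comp}, there
is a live allocation in which the observer has the same bundle and that agent lacks the key. We can
therefore make any one tested variable true without changing the watched ones. Let $X\ne\emptyset$ be
the set of values that $z$ takes in live allocations, and fix one of them. The second observer gives
a live allocation with this $z$ in which $\sigma_0$ is true, so its rule has $z_0=z$. For $s=1,2$, the
first observer then gives a live allocation with the same rule in which $\sigma_s$ is true. Hence
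$z_1,z_2\in X$, and $X$ is closed.

\emph{A closed set yields an iEF lottery.} Draw a rule as in Lemma~\ref{lem:stationary} and,
independently, a uniform $s\in\{0,1,2\}$. Extend these to a satisfying assignment of $\Phi$. Give each
key to the agent of the true literal. Give each clause agent one ticket that she values, and each
observer $\theta$ tickets that she values, all belonging to true literals. Every other ticket goes to
the agent of its literal, and every dummy receives her own good.

Every non-dummy agent reaches her threshold. She values no other bundle above her threshold, except
that an observer assigns value $\theta+1$ to a bundle with the key of a tested variable. An observer's
bundle carries exactly the information of the watched variables. Given this information, each tested
selector is true with probability $\frac13$. This holds by independence for the first observer and
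by~\eqref{eq:balance} for the second. So she expects the bundle of either literal agent of a tested
variable to be worth at most $\frac23(\theta+1)\le\theta$, since $\theta\ge k\ge2$.
\end{proof}

\subsection{Three Agents}\label{sec:three}

\begin{theorem}\label{thm:three}
For every fixed $n\ge3$, deciding whether an instance with $n$ additive agents has an iEF lottery is
EXP-complete.
\end{theorem}

\paragraph{Proof overview.} The valuations have three scales. At the largest scale they coincide, and
proportionality forces a split into three bundles of equal weight. We arrange that in every such
split, agents~1 and~2 see a triple of strings, while agent~3 sees only one of the three strings. The
middle scale leaves each agent with just one other agent whom she might envy. The smallest scale
decides who is envious, and Lemma~\ref{lem:comp} then drives the simulation. Compensating agent~3
replaces the triple but keeps the string she sees. Compensating agent~2 keeps the triple but shows
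agent~3 another of its strings. When agents~1 and~2 are envious at the same time, the simulation
branches.

\paragraph{Records.} Fix an instance $\Gamma$ of \CS. We use a vector $y\in\{0,1\}^{\{0,\dots,q\}}$
with a type bit $y_0$, three disjoint sets $J_0,J_1,J_2$ of $k$ further positions that hold strings
$z_0,z_1,z_2$, and auxiliary positions. Put $J=J_0\cup J_1\cup J_2$. In polynomial time we can write
an integer linear system
\begin{equation}\label{eq:record}
\textstyle\sum_{j=0}^qC_jy_j=c,
\end{equation}
with column vectors $C_j$ and $c$, such that $(y_0,z_0,z_1,z_2)$ extends to a $0/1$ solution iff
either $y_0=1$ and $(z_0,z_1,z_2)$ is a rule, or $y_0=0$ and $z_0=z_1=z_2$. Indeed, express this
condition by a circuit of NAND gates and set its output to $1$. A gate with inputs $a,b$ and output
$o$ becomes $a+b+2o-d=2$ with a new variable $d$. For every $j\in J$ we also include an equation
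$y_j-y_{j'}=0$ with a new auxiliary position $j'$. The $0/1$ solutions of~\eqref{eq:record} are
\emph{records}. A record is a \emph{rule record} if $y_0=1$ and a \emph{copy record} if $y_0=0$.

\paragraph{Goods and legal partitions.} The \emph{base goods} are $p_j^0,p_j^1$ for $0\le j\le q$, the
goods $r_j^0,r_j^1$ for $j\in J$, three goods $e_0,e_1,e_2$, two pairs $\{g,\bar g\}$ and
$\{h,\bar h\}$, and three \emph{tokens} $t_1,t_2,t_3$. A partition $(B_1,B_2,B_3)$ of the base goods
is \emph{legal} if there are a record $y$ and a \emph{slot} $s\in\{0,1,2\}$ such that
\begin{align*}
B_2&=\{t_2,\xi_2\}\cup\{p_j^{y_j}:0\le j\le q\},\\
B_3&=\{t_3,\xi_3,e_s\}\cup\{p_j^{1-y_j},r_j^{y_j}:j\in J_s\}\cup\{r_j^0,r_j^1:j\in J\setminus J_s\}.
\end{align*}
Here $\xi_2\in\{g,\bar g\}$ for a rule record and $\xi_2\in\{h,\bar h\}$ for a copy record, while
$\xi_3\in\{g,\bar g\}$ if $s=0$ and $\xi_3\in\{h,\bar h\}$ otherwise.

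\begin{lemma}[Equal weights]\label{lem:weights}
One can compute in polynomial time positive integer weights $w$ on the base goods, with total $3W$,
such that the partitions into three parts of weight $W$ are exactly the legal partitions, up to the
order of the parts.
\end{lemma}
\begin{proof}
\emph{Legality is a linear condition.} Set the tokens aside. For a set $S$ of the other base goods,
write $[x]$ for the indicator of $x\in S$, with $[r_j^0]=[r_j^1]=0$ for $j\notin J$. Consider the
following linear forms and targets.
\[
\begin{array}{llcc}
\toprule
&\text{form}&\text{target for }B_2&\text{target for }B_3\\
\midrule
\text{(a)}&[p_j^0]+[p_j^1]+[r_j^0]+[r_j^1],\ \text{for each }j&1&2\text{ if }j\in J,\text{ else }0\\[2pt]
\text{(b)}&[e_0]+[e_1]+[e_2]&0&1\\[2pt]
\text{(c)}&k[e_s]+\sum_{j\in J_s}([r_j^0]+[r_j^1]),\ \text{for each }s&0&2k\\[2pt]
\text{(d)}&\sum_jC_j([p_j^1]+[r_j^1])&c&\sum_{j\in J}C_j\\[2pt]
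\text{(e)}&[g]+[\bar g]-[p_0^1]-[e_0]&0&0\\[2pt]
\text{(f)}&[h]+[\bar h]-[p_0^0]-[e_1]-[e_2]&0&0\\[2pt]
\text{(g)}&|S|&q+2&6k+2\\
\bottomrule
\end{array}
\]
Every legal partition meets all targets. Conversely, suppose that disjoint sets $S_2,S_3$ meet the
targets for $B_2,B_3$. By (b) and (c), $S_2$ contains no $e$-good and no $r$-good. By (a), it contains
exactly one good $p_j^{y_j}$ for each $j$, and $y$ is a record by (d).

The set $S_3$ contains exactly one good $e_s$ by (b), and no $p$-good with index outside $J$ by (a).
For $j\in J\setminus J_s$, it contains both $r$-goods by (c), and hence no $p$-good by (a). Among the
goods with index in $J_s$, it contains $k$ $r$-goods by (c), and hence $k$ $p$-goods by (a). Only the
goods $p_j^{1-y_j}$ are available, so for each $j\in J_s$ it contains this good and one $r$-good. The
row of (d) for the equation $y_j-y_{j'}=0$ reads $[p_j^1]+[r_j^1]=1$, so that $r$-good is
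$r_j^{y_j}$. Finally, (e) and (f) give the conditions on $\xi_2$ and $\xi_3$.

\emph{Merging the forms.} We use the usual positional encoding~\cite{Kar72}. List the scalar forms as
$F_0,\dots,F_\lambda$, with (g) last. Let the integer $\beta$ bound the absolute values of all targets
and the sum of the absolute coefficients of each form. Put $Q=2\beta+1$ and
$w(S)=\sum_\ell Q^\ell F_\ell(S)$. Each good has weight at least $Q^\lambda-(Q^\lambda-1)/2>0$. For
$i=2,3$, let $W_i$ be the same combination of the targets for $B_i$. A form differs from its target by
less than $Q$, so $w(S)=W_i$ iff $S$ meets all targets for $B_i$.

Let $T$ be the total weight so far and $W_1=T-W_2-W_3$. Copy records exist, so legal partitions
exist, and therefore $0\le W_i\le T$ for all $i$. Put $W=2T$ and $w(t_i)=W-W_i$. The total weight is
now $3W$, and any two tokens weigh at least $2W-T>W$. So a partition has three parts of weight $W$ iff
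each part contains one token $t_i$ and other goods of weight $W_i$. By the first step, this means
that the partition is legal once its parts are ordered by their tokens.
\end{proof}

\paragraph{The smallest scale.} Define three additive functions by the values below, and by $0$ on all
other goods.
\[
\begin{array}{c|rrrrrrrr}
&t_3&p_0^0&p_0^1&e_0&e_1&e_2&g&h\\
\hline
u_1&0&0&3&0&-2&0&2&6\\
u_2&0&3&0&2&0&-3&1&7\\
u_3&16&0&10&5&0&0&0&12
\end{array}
\]
Note that $|u_i(S)|\le50$ for every set $S$. From now on, indices in $\{1,2,3\}$ are cyclic. For a
legal partition, let
\[
\varphi_i=u_i(B_i)-u_i(B_{i+1}).
\]
These numbers depend only on the type of the record, the slot, and the parts that contain $g$ and
$h$. We call this information the \emph{phase}. Table~\ref{tab:phases} lists all $18$ phases. In each
of them,
\begin{equation}\label{eq:positive}
\varphi_1+\varphi_2+\varphi_3>0 .
\end{equation}

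\begin{table}[t]
\centering\small
\caption{The phases of a legal partition. The columns $g$ and $h$ give the index of the part that
contains the good.}
\label{tab:phases}
\smallskip
\begin{tabular}[t]{@{}rlcccrrr@{}}
\toprule
phase&type&$s$&$g$&$h$&$\varphi_1$&$\varphi_2$&$\varphi_3$\\
\midrule
1&copy&0&1&1&$9$&$1$&$-1$\\
2&rule&0&2&1&$-1$&$-1$&$9$\\
3&rule&1&2&1&$1$&$1$&$-1$\\
4&copy&1&1&2&$-1$&$10$&$1$\\
5&copy&1&1&3&$5$&$-4$&$13$\\
6&rule&0&3&1&$1$&$-3$&$9$\\
7&rule&2&1&1&$3$&$3$&$-1$\\
8&copy&2&1&2&$-3$&$13$&$1$\\
9&copy&2&1&3&$3$&$-1$&$13$\\
\bottomrule
\end{tabular}\qquad
\begin{tabular}[t]{@{}rlcccrrr@{}}
\toprule
phase&type&$s$&$g$&$h$&$\varphi_1$&$\varphi_2$&$\varphi_3$\\
\midrule
10&copy&0&3&1&$7$&$0$&$-1$\\
11&rule&1&1&1&$5$&$0$&$-1$\\
12&copy&0&1&2&$-3$&$8$&$11$\\
13&copy&0&3&2&$-5$&$7$&$11$\\
14&rule&1&1&3&$-1$&$-7$&$23$\\
15&rule&1&2&3&$-5$&$-6$&$23$\\
16&rule&2&2&1&$-1$&$4$&$-1$\\
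17&rule&2&1&3&$-3$&$-4$&$23$\\
18&rule&2&2&3&$-7$&$-3$&$23$\\
\bottomrule
\end{tabular}
\end{table}

For each agent we group the phases that she cannot tell apart into \emph{classes}:
\begin{align*}
\text{agent 1: }&\{2,6\},\ \{4,5\},\ \{8,9\},\text{ and every other phase on its own;}\\
\text{agent 2: }&\{2,3,15,16,18\},\ \{6,7,11,14,17\},\ \{4,8,12,13\},\ \{1,5,9,10\};\\
\text{agent 3: }&\{1,2,12\},\ \{6,10,13\},\ \{3,4,11\},\ \{5,14,15\},\ \{7,8,16\},\ \{9,17,18\}.
\end{align*}

\begin{observation}\label{obs:views}
For $i\in\{1,2\}$, two legal partitions have the same part $B_i$ iff they have the same record and
their phases lie in one class of agent $i$. They have the same part $B_3$ iff their phases lie in one
class of agent~3, so that they have a common slot $s$, and they have the same string $z_s$.
\end{observation}
\begin{proof}
The part $B_2$ encodes exactly $(y,\xi_2)$, and $B_3$ encodes exactly $(s,z_s,\xi_3)$. The classes of
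agents~2 and~3 group the phases by $\xi_2$ and by $(s,\xi_3)$, respectively. For each $j$, the only
good with index $j$ in $B_1$ is $p_j^{1-y_j}$ or $r_j^{1-y_j}$, and the only $e$-good missing from
$B_1$ is $e_s$. So $B_1$ encodes exactly $y$, $s$ and the unordered set $\{\xi_2,\xi_3\}$. This
determines the phase unless $\xi_2$ and $\xi_3$ belong to the same pair, which happens in the phases
$2,6$ and $4,5$ and $8,9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Membership is part of Proposition~\ref{prop:upper}. We reduce from \CS.

\emph{Construction.} Let $\Lambda=50n$ and $P=3\Lambda$. Agent $i\in\{1,2,3\}$ values a base good $x$
at
\[
v_i(x)=P\,w(x)+\Lambda\cdot\mathbf 1\big[x\in\{t_i,t_{i+1}\}\big]+u_i(x)\ >\ 0 .
\]
Each of the other $n-3$ agents values one new good at $1$ and everything else at $0$. Agents $1,2,3$
value each new good at $PW$.

\emph{Live allocations are legal.} Fix an iEF lottery and a live allocation $A$. By
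Lemma~\ref{lem:prop}, each of the other agents holds her new good, and for $i\in\{1,2,3\}$,
\[
v_i(A_i)\ \ge\ \frac{nPW+2\Lambda-50}{n}\ >\ PW+50 .
\]
A set of base goods of weight at most $W-1$ is worth at most $PW-P+2\Lambda+50<PW$. So $A_1,A_2,A_3$
each have weight at least $W$. They therefore contain all base goods and have weight exactly $W$. By
Lemma~\ref{lem:weights}, they are the parts of a legal partition $(B_1,B_2,B_3)$. Since
$v_i(B_{i+2})\le PW+50$, agent $i$ holds $B_i$ or $B_{i+1}$. Only two orders remain: the allocation is
\emph{straight}, with $A_i=B_i$ for all $i$, or \emph{shifted}, with $A_i=B_{i+1}$ for all $i$.

Agent $i$ can tell the two cases apart by her token. In a shifted allocation,
$v_i(A_i)-v_i(A_{i-1})=-\varphi_i$. Summing~\eqref{eq:ief} with $j=i-1$ over all bundles that contain
$t_{i+1}$, and then over $i$, gives
\[
\sum_{A\text{ shifted}}\pi(A)\,(\varphi_1+\varphi_2+\varphi_3)\ \le\ 0 .
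\]
By~\eqref{eq:positive}, no shifted allocation is live. In a straight allocation,
\begin{equation}\label{eq:straight}
v_i(A_i)-v_i(A_{i+1})=\varphi_i\qquad(i=1,2,3).
\end{equation}
There is no envy between any other ordered pair of agents, because
$v_i(A_i)\ge PW+\Lambda-50\ge PW+50$.

\emph{An iEF lottery yields a closed set.} By Lemma~\ref{lem:comp} and~\eqref{eq:straight}, a live
partition with $\varphi_i<0$ implies a live partition with the same $B_i$ and $\varphi_i>0$. Each of
the phases $12,\dots,18$ has $\varphi_1<0$ and forms a class of agent~1 on its own, so none of them is
live. If one of the phases $1,\dots,11$ has $\varphi_i<0$, then its class for agent $i$ contains
exactly one phase among $1,\dots,11$ with $\varphi_i>0$. We indicate that phase by an arrow labelled
$i$:
\begin{gather*}
2\xrightarrow{\,2\,}3\xrightarrow{\,3\,}4\xrightarrow{\,1\,}5\xrightarrow{\,2\,}1\xrightarrow{\,3\,}2,
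\qquad
2\xrightarrow{\,1\,}6\xrightarrow{\,2\,}7\xrightarrow{\,3\,}8\xrightarrow{\,1\,}9\xrightarrow{\,2\,}1\xrightarrow{\,3\,}2,\\
10\xrightarrow{\,3\,}6,\qquad 11\xrightarrow{\,3\,}4 .
\end{gather*}
By Observation~\ref{obs:views}, arrows labelled $1$ or $2$ preserve the record, and arrows labelled
$3$ preserve the string $z_s$ in the current slot.

Let $X$ be the set of strings $z_0$ that occur in live partitions of phase~2. Every phase
$1,\dots,11$ has a path to phase~2, so $X$ is non-empty. Take a live partition of phase~2, with rule
$(z_0,z_1,z_2)$, and follow the first cycle. The step from $3$ to $4$ takes place in slot~1 and leads
to a copy record, whose strings are therefore $(z_1,z_1,z_1)$. This record persists until phase~1. The
last step takes place in slot~0 and leads to a live partition of phase~2 whose first string is $z_1$.
Hence $z_1\in X$. On the second cycle, the step from $7$ to $8$ takes place in slot~2, and the same
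argument gives $z_2\in X$. So $X$ is closed.

\emph{A closed set yields an iEF lottery.} Fix one rule record for every rule and one copy record for
every string. Draw a rule $(z_0,z_1,z_2)$ as in Lemma~\ref{lem:stationary}. Then choose one of ten
straight allocations, with probability proportional to the following multiplicities, which sum to
$16$:
\begin{itemize}
\item the rule record in the phases $2,3,6,7$, each with multiplicity $1$;
\item the copy record of $z_1$ in the phases $4,5,1$, with multiplicities $1,1,4$;
\item the copy record of $z_2$ in the phases $8,9,1$, with multiplicities $1,1,4$.
\end{itemize}
By~\eqref{eq:straight}, it suffices to show that for each $i\in\{1,2,3\}$ and each bundle $B_i$, the
weighted sum of $\varphi_i$ is non-negative. For a fixed rule, we match each negative term with a
positive term that has the same $B_i$, as Observation~\ref{obs:views} confirms.
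\begin{itemize}
\item For agent~1, the pairs of phases $(2,6)$, $(4,5)$, $(8,9)$ contribute $0$, $4$, $0$.
\item For agent~2, the pairs $(2,3)$ and $(6,7)$ contribute $0$. The pair $(5,1)$ with the copy record
of $z_1$ contributes $-4+4=0$, and the pair $(9,1)$ with the copy record of $z_2$ contributes
$-1+4=3$.
\item For agent~3, the pairs $(3,4)$ and $(7,8)$ contribute $0$.
\end{itemize}
The only unmatched negative terms are those of agent~3 in phase~1, and we balance them across rules.
For a string $z$, she has the same bundle in all partitions of phase~1 or~2 whose first string is $z$.
By~\eqref{eq:balance}, these partitions contribute
\[
9\Pr[z_0=z]-4\Pr[z_1=z]-4\Pr[z_2=z]=\Pr[z_0=z]\ \ge\ 0 .
\]
Thus the lottery is iEF.
\end{proof}

The reduction also shows that the small certificates of Proposition~\ref{prop:upper} have no analogue
for three agents.

\begin{corollary}\label{cor:support}
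For infinitely many $m$ there is an instance with three additive agents and $m$ goods that has an iEF
lottery, and in which every iEF lottery has $2^{\Omega(m)}$ live allocations.
\end{corollary}
\begin{proof}
Let the rules be the triples $(z,z+1,z+1)$, with addition modulo $2^k$. A circuit with $O(k)$ gates
recognizes them, so the instance has $m=O(k)$ goods. The only non-empty closed set is $\{0,1\}^k$.
Hence an iEF lottery exists, and for every iEF lottery the set $X$ in the proof above has $2^k$
elements, which come from distinct live allocations.
\end{proof}

\section{Conclusion}

For additive valuations, the existence of an interim envy-free lottery is NP-complete with two agents
or with one good per agent, and EXP-complete from three agents on. When an iEF lottery exists,
insisting on one can cost a factor $\Theta(n)$ in average Nash welfare, the most that proportionality
allows. All three hardness proofs rest on the fact that envy in one outcome must be compensated in
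another outcome that the envious agent cannot distinguish from it.

Several questions remain. Theorem~\ref{thm:strong} needs many agents and Theorem~\ref{thm:three}
needs large numbers, so the complexity for a fixed number of agents with values in unary is open. Our
reductions also do not cover valuations with values in $\{0,1\}$. Finally, we have only treated exact
iEF without payments. It would be useful to know whether a constant-factor relaxation
of~\eqref{eq:ief} always admits lotteries of polynomial support when an exact iEF lottery exists, and
how hard the variants with payments from~\cite{CKK25} are.

\end{document}
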